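# THE CUBIC DIRAC OPERATOR AND THE SINGULARITY OF THE RUELLE ZETA-FUNCTION AT ZERO

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For an even-dimensional compact locally symmetric space $X$ of negative curvature, Juhl expressed the order of the Ruelle zeta-function at $s=0$ as the integral of a secondary characteristic form over the sphere bundle $S(X)$. We give a short proof that uses neither the Selberg trace formula nor the theory of infinite-dimensional representations. A variant of Kostant's cubic Dirac operator extends $d-d^*$ from $X$ to $S(X)$ and commutes with the geodesic flow. The order is found by computing its kernel on the resonant currents in two ways.

Let $Y=G/K$ be a hyperbolic space over the real numbers, the complex numbers, the quaternions or the octonions, with $G$ the identity component of its isometry group. Let $\Gamma\subset G$ be a torsion-free cocompact lattice. We put $X=\Gamma\backslash Y$ and assume throughout that
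$$\dim X=2r,\qquad n=2r-1 .$$
Write $\pi:S(X)\to X$ for the unit sphere bundle and $\Phi_t$ for the geodesic flow. The lengths $l_c$ of the oriented prime closed geodesics define the Ruelle zeta-function
$$Z_R(s)=\prod_c\bigl(1-e^{-sl_c}\bigr)^{-1},\qquad \operatorname{Re}(s)\gg0, \tag{1}$$
which continues meromorphically to $\mathbb C$ (see [9]). Let $m_0$ be its order at $s=0$, counted negatively for a pole.

Juhl [13], [14] identified $m_0$ with a secondary characteristic number of the invariant foliations of $S(X)$. His proof uses a cohomological trace formula, the $\mathfrak n$-cohomology of the representations in $L^2(\Gamma\backslash G)$, Osborne's character formula, and the matching conditions for characters. Bunke and Olbrich [4] obtained the equivalent formula $m_0=r\chi(X)$ from the functional equation of $Z_R$. They factor $Z_R$ into Selberg zeta-functions and study the factors through a wave trace formula and the harmonic analysis of vector bundles on the compact dual of $Y$. Both methods determine much more than $m_0$. We show that $m_0$ itself can be found by a dimension count.

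The model is the case of surfaces, where Dyatlov and Zworski [8] proved $m_0=\chi(X)$ by determining the Pollicott–Ruelle resonant forms at zero. In higher dimensions these forms are harder to describe. Küster and Weich [17] treated degree one on real hyperbolic manifolds. Cekić, Delarue, Dyatlov and Paternain [5] showed that $m_0$ is a weighted sum of Betti numbers *if* there are no Jordan blocks at zero and all resonant forms annihilated by contraction with the generator are closed. They conjectured that these hypotheses hold generically (see also [12]), and showed that both can fail on hyperbolic 3-manifolds. We arrive at the same weighted sum without either hypothesis, and without determining the resonant forms.

To state the result, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, $\mathfrak a\subset\mathfrak p$ a line with a chosen positive half, $A=\exp\mathfrak a$, and $M$ the centralizer of $\mathfrak a$ in $K$. The restricted roots give
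$$\mathfrak g=\mathfrak l\oplus\mathfrak s,\qquad \mathfrak l=\mathfrak m\oplus\mathfrak a,\qquad \mathfrak s=\mathfrak n^+\oplus\mathfrak n^-,\qquad \dim\mathfrak n^\pm=n .$$
Let $\mathfrak t\subset\mathfrak m$ be maximal abelian. Since $n$ is odd, $\mathfrak t$ annihilates a nonzero vector of $\mathfrak n^+$. Hence the Cartan subalgebra $\mathfrak t\oplus\mathfrak a$ has a root $\beta$, necessarily unique, that vanishes on $\mathfrak t$ and is positive on the chosen half of $\mathfrak a$. This is the *real root*. It restricts to the largest restricted root, which is the one of odd multiplicity.

Choose $H\in\mathfrak a$ with $\beta(H)=1$, and let $\langle\cdot,\cdot\rangle$ be the multiple of the Killing form with $\langle H,H\rangle=1$. Rescaling the metric does not change $m_0$, so we use the metric given by this form. Its least sectional curvature is $-1$. We identify $S(X)$ with $\Gamma\backslash G/M$. Then $\Phi_t$ is right translation by $\exp(tH)$, and the contact form is the left-invariant form $\theta=\langle H,\cdot\rangle$.

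The bundles $\mathcal P^\pm=\Gamma\backslash G\times_M\mathfrak n^\pm$ are tangent to the two horospherical foliations. Following [13], define invariant $\operatorname{End}(\mathcal P^\pm)$-valued 2-forms, vanishing in the flow direction, and their determinants by
$$\omega_R^\pm(x,y)=-\operatorname{ad}\bigl([x,y]_{\mathfrak l}\bigr)\big|_{\mathfrak n^\pm}\quad(x,y\in\mathfrak s),\qquad \Omega_R(\mathcal P^\pm)=\det\Bigl(\frac{i}{2\pi}\,\omega_R^\pm\Bigr). \tag{2}$$
Each $z\in\mathfrak l$ has the real eigenvalue $\pm\langle H,z\rangle$ on $\mathfrak n^\pm$, contributed by the root $\pm\beta$. As $d\theta(x,y)=-\langle H,[x,y]\rangle$, the real eigenvalue $\mu_R^\pm$ of $\omega_R^\pm$ and the invariant primitive $\alpha_R^\pm$ of $(i/2\pi)\mu_R^\pm$ used in [13] are
$$\mu_R^\pm=\pm\,d\theta,\qquad \alpha_R^\pm=\pm\frac{i}{2\pi}\,\theta . \tag{3}$$
The orientation of $S(X)$ is left implicit in [13]. We use $\theta\wedge(-d\theta)^n$, which for a surface is the usual orientation of the circle bundle.

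**Theorem 1** (Juhl). *The order of $Z_R$ at $s=0$ is*
$$m_0=\int_{S(X)}\Omega_R(\mathcal P^+)\wedge\alpha_R^-=\int_{S(X)}\Omega_R(\mathcal P^-)\wedge\alpha_R^+ . \tag{4}$$

In [13] the next formula is a consequence of Theorem 1. Here it is proved first.

**Theorem 2.** *With $b_k(X)$ denoting the Betti numbers of $X$,*
$$m_0=\sum_{k=0}^{2r}(-1)^k(2r-k)\,b_k(X)=r\chi(X). \tag{5}$$

Let $Y^d$ be the simply connected compact dual of $Y$, and let $Y^d_{\rm geo}$ be its space of oriented geodesics. The passage from Theorem 2 to Theorem 1 also gives the remaining even-dimensional formula of [13].

**Corollary 1.** $\;m_0=\chi(X)\,\chi(Y^d_{\rm geo})/\chi(Y^d)$.

*On the proofs.* For a finite-dimensional space $W$ graded by $\mathbb Z$ or by parity, write $\chi(W)=\dim W^{\rm even}-\dim W^{\rm odd}$. Apart from classical geometry and topology, we quote the following three results.

**(A)** (Dyatlov–Zworski [7], [8]; see also [10].) Let $\Phi_t$ be a smooth Anosov flow on a closed oriented manifold, with orientable stable bundle of odd rank. Let $T$ be the Lie derivative along its generator and $\iota$ the contraction with it. The resolvent $(T+s)^{-1}=\int_0^\infty e^{-st}\Phi_{-t}^*\,dt$ continues meromorphically to $\mathbb C$ as a map from smooth complex forms to currents. Its residue $\Pi$ at $s=0$ has finite-dimensional range $\mathcal R$, on which $T$ is nilpotent. The order at zero of the product (1) over the prime periodic orbits is
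$$m_0=\chi(\mathcal R\cap\ker\iota). \tag{6}$$

**(B)** (Dang–Rivière [6, Theorem 2.1].) In the same setting, $\Pi$ induces an isomorphism from de Rham cohomology onto the cohomology of $(\mathcal R,d)$.

**(C)** (Kostant [15, Theorem 5.14].) Choose positive roots of $\mathfrak t\oplus\mathfrak a$ that include those of $\mathfrak n^+$, and let $\rho$ be their half-sum. Then $H^*(\mathfrak n^+,\mathbb C)$ is a sum of irreducible $\mathfrak l$-modules with highest weights of the form $w\rho-\rho$, where $w$ belongs to the Weyl group of $\mathfrak g_{\mathbb C}$.

Statements (A) and (B) are general facts about Anosov flows. They do not make the order at zero a topological invariant, as the examples in [5] illustrate in the case of even rank. They apply to $S(X)$ because $X$ is oriented and the stable space at $v\in S(X)$ projects isomorphically onto $v^\perp$. A differential operator that commutes with the flow commutes with the resolvent. It therefore commutes with $\Pi$ and preserves $\mathcal R$.

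The curvature tensors of $Y$ and $Y^d$ differ by a sign, so the Gauss–Bonnet theorem gives
$$\frac{\chi(X)}{\operatorname{vol}(X)}=(-1)^r\,\frac{\chi(Y^d)}{\operatorname{vol}(Y^d)}\ne0 . \tag{7}$$
The right side is nonzero because $Y^d$ is $S^{2r}$ or a complex, quaternionic or octonionic projective space.

We now construct two odd operators $D$ and $h$ on the forms on $S(X)$. Identify $\mathfrak g$ with $\mathfrak g^*$ by $\langle\cdot,\cdot\rangle$. Identify $\Lambda\mathfrak g_{\mathbb C}$ with the complex Clifford algebra $\operatorname{Cl}(\mathfrak g)$, in which $xy+yx=2\langle x,y\rangle$. If $\varepsilon(x)$ and $\iota(x)$ denote exterior and interior multiplication by $x\in\mathfrak g_{\mathbb C}$, and $|u|$ denotes parity, then
$$xu=(\varepsilon(x)+\iota(x))u,\qquad (-1)^{|u|}ux=(\varepsilon(x)-\iota(x))u . \tag{8}$$
Write $[\![\cdot,\cdot]\!]$ for the graded commutator in $\operatorname{Cl}(\mathfrak g)$. By (8), $\iota(x)=\frac12[\![x,\cdot]\!]$ is an odd derivation of the Clifford product.

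Let $(e_j)$ be an orthonormal basis of $\mathfrak g_{\mathbb C}$ consisting of vectors in $i\mathfrak k$ and in $\mathfrak p$. Put $c_{jkl}=\langle e_j,[e_k,e_l]\rangle$ and
$$\psi=-\frac1{12}\sum c_{jkl}\,e_je_ke_l,\qquad \gamma(x)=\iota(x)\psi=-\frac14\sum\langle x,[e_k,e_l]\rangle\,e_ke_l .$$
The element $\psi$ is $G$-invariant, and
$$[\![\psi,x]\!]=2\gamma(x),\qquad [\![\gamma(x),u]\!]=\operatorname{ad}(x)u . \tag{9}$$
For the second identity, note that both sides are derivations in $u$ and agree on $\mathfrak g$. It follows that $\iota(x)(\psi^2)=[\![\gamma(x),\psi]\!]=0$ for all $x$. Thus $\psi^2$ is a scalar.

In the left-invariant frame, forms on $\Gamma\backslash G$ are functions with values in $\operatorname{Cl}(\mathfrak g)$. Forms on $S(X)$ are the $M$-equivariant functions with values in $\operatorname{Cl}(\mathfrak a\oplus\mathfrak s)$, and on them $\iota=\iota(H)$. Let $E_j$ be the left-invariant vector field given by $e_j$, acting on coefficients. Define
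$$Du=\sum_j e_j\,E_ju+[\![\psi,u]\!],\qquad C=\sum_jE_j^2 .$$
The Casimir operator $C$ commutes with right translations, with the $E_j$, and with all constant linear maps of $\operatorname{Cl}(\mathfrak g)$.

The operator $D$ is Kostant's cubic Dirac operator [16], corrected by right multiplication by its cubic term. The algebra in parts (a) and (b) below goes back to Kostant and to Alekseev and Meinrenken [1]. On forms pulled back from $X$, part (b) is Kuga's lemma. Kostant's operator also occurs, in a different role, in the trace formula methods of [3] and [18].

**Lemma 1.** *The operator $D$ acts on the forms on $S(X)$ and commutes with the flow. Moreover:*

(a) *$D=d+\partial+\partial'$, where $\partial$ and $\partial'$ have degrees $-1$ and $-3$;*

(b) *$D^2=C$, and in particular $d\partial+\partial d=C$;*

(c) *$D\iota+\iota D=T$;*

(d) *$D\pi^*\omega=\pi^*(d-d^*)\omega$ for every form $\omega$ on $X$.*

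*Proof.* Abbreviate $\varepsilon_j=\varepsilon(e_j)$ and $\iota_j=\iota(e_j)$. For distinct $j,k,l$, formula (8) gives
$$[\![e_je_ke_l,\cdot]\!]=2\bigl(\iota_j\varepsilon_k\varepsilon_l+\varepsilon_j\iota_k\varepsilon_l+\varepsilon_j\varepsilon_k\iota_l+\iota_j\iota_k\iota_l\bigr).$$
Hence
$$D=\Bigl(\sum\varepsilon_jE_j-\frac12\sum c_{jkl}\,\varepsilon_j\varepsilon_k\iota_l\Bigr)+\sum\iota_jE_j-\frac16\sum c_{jkl}\,\iota_j\iota_k\iota_l .$$
The expression in parentheses is $d$, by the Maurer–Cartan equation. Call the other two terms $\partial$ and $\partial'$. They anticommute with every $\iota(x)$, so $D\iota(x)+\iota(x)D$ is the Lie derivative along $x$. Also, $D$ commutes with the right action of $G$ on forms. Therefore $D$ preserves $M$-basic forms, commutes with the flow, and satisfies (a) and (c).

For (b), put $P=\sum e_jE_j$. Then
$$P^2=C+\frac12\sum e_ke_l\,[E_k,E_l].$$
By (9), the anticommutator of $P$ and $[\![\psi,\cdot]\!]$ is
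$$\sum2\gamma(e_j)E_j=-\frac12\sum e_ke_l\,[E_k,E_l].$$
Finally $[\![\psi,\cdot]\!]^2=[\![\psi^2,\cdot]\!]=0$. Adding gives $D^2=C$, whose component of degree zero is $d\partial+\partial d=C$.

For (d), the form $\pi^*\omega$ takes values in $\Lambda\mathfrak p_{\mathbb C}$, so it is killed by $\iota_j$ when $e_j\in i\mathfrak k$. Since $[\mathfrak p,\mathfrak p]\subset\mathfrak k$, every nonzero $c_{jkl}$ has such an index, and $\partial'\pi^*\omega=0$. For $e_j\in\mathfrak p$, the field $E_j$ acts on $\pi^*\omega$ as the Levi-Civita derivative. Thus $\partial\pi^*\omega=-\pi^*d^*\omega$. ∎

The next lemma is where the real root is used.

**Lemma 2.** *On the forms on $S(X)$ there are an odd operator $h$ and an invertible even operator $\kappa$, both given by constant linear maps and commuting with the flow, such that*
$$h^2=0,\qquad h\iota+\iota h=1,\qquad Dh+hD=T+\kappa . \tag{10}$$

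*Proof.* Let $\vartheta$ be the Cartan involution. Choose a basis $(x_j)$ of $\mathfrak n^+$, orthonormal for $-\langle\cdot,\vartheta\,\cdot\rangle$, with $[H,x_j]=\lambda_jx_j$. Then $y_j=-\vartheta x_j$ is the dual basis of $\mathfrak n^-$. Give $S=\Lambda\mathfrak n^-_{\mathbb C}=\Lambda(\mathfrak n^+_{\mathbb C})^*$ the Hermitian product for which the monomials in the $y_j$ are orthonormal. Letting $y_j$ act by $\sqrt2\,\varepsilon(y_j)$ and $x_j$ by its adjoint $\sqrt2\,\iota(x_j)$ identifies $\operatorname{Cl}(\mathfrak s)$ with $\operatorname{End}(S)$.

The component of $\psi$ in $\Lambda^3\mathfrak s$ is $\delta+\delta^*$, where
$$\delta=-\frac14\sum\langle[x_j,x_k],y_l\rangle\,y_jy_kx_l .$$
In each nonzero term $\lambda_l=\lambda_j+\lambda_k$, so the three factors anticommute. The element $\delta$ is $MA$-invariant, being the component of $\psi$ in $\Lambda^2\mathfrak n^-\otimes\mathfrak n^+$. It acts on $S$ as $\sqrt2$ times the Chevalley–Eilenberg differential of $\mathfrak n^+$. Hence $\delta^2=0$, and the kernel of $\square=\delta\delta^*+\delta^*\delta\geq0$ is isomorphic to $H^*(\mathfrak n^+,\mathbb C)$ as an $\mathfrak a$-module.

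The other components of $\psi$ are an element of $\Lambda^3\mathfrak l$ and the sum $\sum_z z\,\gamma_{\mathfrak s}(z)$. Here $z$ runs over an orthonormal basis of $\mathfrak l_{\mathbb C}$, and $\gamma_{\mathfrak s}(z)$ is the $\Lambda^2\mathfrak s$-component of $\gamma(z)$. Their graded commutators with $\delta$ vanish, since $\mathfrak l\perp\mathfrak s$ and $[\![\gamma_{\mathfrak s}(z),\delta]\!]=\operatorname{ad}(z)\delta=0$. Thus $[\![\psi,\delta]\!]=\square$, and the odd $MA$-invariant element $\eta=H+i\delta$ satisfies
$$\eta^2=1,\qquad \iota\eta=1,\qquad [\![\psi,\eta]\!]=2\gamma(H)+i\,\square . \tag{11}$$

We claim that $2\gamma(H)+i\,\square$ is invertible in $\operatorname{Cl}(\mathfrak s)$. The element $\gamma(H)=\frac14\sum\lambda_j(x_jy_j-y_jx_j)$ acts on $S$ as the self-adjoint operator $\operatorname{ad}(H)+\rho(H)$. Suppose that $(2\gamma(H)+i\,\square)\xi=0$. Pairing with $\xi$ and taking imaginary parts gives $\square\xi=0$, and then $\gamma(H)\xi=0$. By (C), the eigenvalues of $\gamma(H)$ on $\ker\square$ have the form
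$$(w\rho)(H)=\langle w\rho,\beta\rangle .$$
They are nonzero because $\rho$ is regular. So $\xi=0$, proving the claim.

Now set
$$\hat\eta u=(-1)^{|u|}u\eta,\qquad h=\iota+\hat\eta,\qquad \kappa u=u\,[\![\psi,\eta]\!] .$$
Right multiplication by an $MA$-invariant element of $\operatorname{Cl}(\mathfrak a\oplus\mathfrak s)$ preserves the forms on $S(X)$ and commutes with the flow. By the claim, $\kappa$ is invertible. From (11) we get $\hat\eta^2=-1$ and $\iota\hat\eta+\hat\eta\iota=1$, which give the first two identities in (10). The definition of $D$ gives
$$D(u\eta)=(Du)\eta+(-1)^{|u|}u\,[\![\psi,\eta]\!],$$
that is, $D\hat\eta+\hat\eta D=\kappa$. Together with Lemma 1(c), this is the third identity. ∎

For real hyperbolic spaces (C) is not needed. There $\delta=0$, the operator $h$ is $\theta\wedge$, and the eigenvalues of $2\gamma(H)$ are the odd integers $n,n-2,\dots,-n$.

*Proof of Theorem 2.* We first pass to the kernel of $C$. Let $f$ be a distribution on $\Gamma\backslash G$ with $C^2f=0$, and let $f_\tau$ be one of its $K$-isotypic components. The operator $C$ differs from an elliptic operator by a multiple of the Casimir operator of $K$, which is scalar on each isotypic space. So $C^2f_\tau=0$ implies that $f_\tau$ is smooth, and
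$$\|Cf_\tau\|^2=(C^2f_\tau,f_\tau)=0 .$$
Hence $Cf=0$. Applying this to the coefficients of currents in $\mathcal R$, we obtain
$$\mathcal R=V\oplus V',\qquad V=\mathcal R\cap\ker C,\qquad V'=C\mathcal R ,$$
with $C$ invertible on $V'$. Both summands are graded and are preserved by $d,\partial,D,\iota,T,h,\kappa$ and $\theta\wedge$.

The summand $V'$ contributes nothing. It is acyclic for $d$, since $C=d\partial+\partial d$. Moreover, the odd operator $D-Th$ anticommutes with $\iota$, and
$$(D-Th)^2=C-T(T+\kappa).$$
This is invertible on $V'$, because $C$, $T$ and $\kappa$ commute and $T$ is nilpotent. So $D-Th$ is an odd automorphism of $V'\cap\ker\iota$, and $\chi(V'\cap\ker\iota)=0$. With $V_0=V\cap\ker\iota$, statements (A) and (B) now read
$$m_0=\chi(V_0),\qquad H^*(V,d)\cong H^*(S(X),\mathbb C).$$
Since $V^k=V_0^k\oplus\theta\wedge V_0^{k-1}$, we also have
$$\dim V=2\dim V_0,\qquad \sum_k(-1)^kk\dim V^k=-m_0 . \tag{12}$$

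We now compute $N=V\cap\ker D$ in two ways.

The first uses $h$. If operators $a,b$ on $V$ have square zero and $e=ab+ba$ is invertible, then $V=\ker a\oplus\ker b$. Indeed, $u=a(be^{-1}u)+b(ae^{-1}u)$, and $e$ kills the intersection of the kernels. This applies to the pair $(\iota,h)$. It also applies to $(D,h)$, since $D^2=0$ on $V$ and $T+\kappa$ is invertible there. We get parity-preserving isomorphisms $N\cong V/\ker h\cong V_0$, so that
$$\chi(N)=m_0,\qquad \dim N=\tfrac12\dim V . \tag{13}$$

The second uses harmonic forms. By (7) the Euler class of $X$ is nonzero, so the Gysin sequence shows that $\pi^*:H^k(X)\to H^k(S(X))$ is an isomorphism for $k<2r$. By Poincaré duality,
$$b_k(S(X))=b_{4r-1-k}(S(X))=b_k(X)\qquad(k<2r). \tag{14}$$
Let $\mathcal H$ be the image under $\Pi\pi^*$ of the harmonic forms on $X$ of degree less than $2r$. By Lemma 1(d), $D$ kills $\mathcal H$. Hence so does $C=D^2$, and $\mathcal H\subset N$. By (B), $\mathcal H$ consists of closed currents and maps isomorphically onto the cohomology of $V$ in degrees less than $2r$. In particular $\mathcal H\cap dV=0$, and (14) gives
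$$\dim(dV\oplus\mathcal H)=\dim dV+\tfrac12\dim H^*(V,d)=\tfrac12\dim V .$$

Let $\operatorname{gr}^kN\subset V^k$ consist of the components of degree $k$ of those elements of $N$ that have no component of higher degree. As $N$ is the sum of its even and odd parts, $\operatorname{gr}N=\bigoplus_k\operatorname{gr}^kN$ has the same dimension and Euler characteristic as $N$. It contains the graded space $\mathcal H$. It also contains $dV$: for $u\in V^{k-1}$, the element $Du=du+\partial u+\partial'u$ lies in $N$. Comparing dimensions, we find
$$\operatorname{gr}N=dV\oplus\mathcal H .$$
Therefore (13) gives
$$m_0=\chi(dV)+\sum_{k<2r}(-1)^kb_k(X). \tag{15}$$

To eliminate $\chi(dV)$, insert
$$\dim V^k=\dim(dV)^k+\dim(dV)^{k+1}+b_k(S(X))$$
into the second formula of (12). Using (14), we get
$$-m_0=\chi(dV)-\sum_{k<2r}(-1)^k(4r-1-2k)\,b_k(X). \tag{16}$$
Subtracting (16) from (15) gives the first equality in (5). The second follows from $b_k(X)=b_{2r-k}(X)$. ∎

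*Proof of Theorem 1 and Corollary 1.* It remains to evaluate the integrals in (4). We do this by the proportionality argument indicated in [13].

The form $\omega_R^-$ is minus the transpose of $\omega_R^+$, and $n$ is odd. So $\Omega_R(\mathcal P^-)=-\Omega_R(\mathcal P^+)$, and by (3) the two integrands coincide. Call their integral $I$. Both $\det\omega_R^+$ and $(d\theta)^n\ne0$ are forms of top degree on $\mathfrak s$, so $\det\omega_R^+=c\,(d\theta)^n$ for a constant $c$. Then
$$\Omega_R(\mathcal P^+)\wedge\alpha_R^-=(-1)^r\frac{c}{(2\pi)^{2r}}\;\theta\wedge(-d\theta)^n .$$
For any closed Riemannian manifold of dimension $2r$, the contact volume of the sphere bundle is $\nu=n!\operatorname{vol}(S^n)$ times the volume of the base. Hence
$$I=(-1)^r\frac{c\,\nu}{(2\pi)^{2r}}\operatorname{vol}(X). \tag{17}$$

Let $U$ be the identity component of the isometry group of $Y^d$, with Lie algebra $\mathfrak u=\mathfrak k\oplus i\mathfrak p$. The metric $-\langle\cdot,\cdot\rangle$ on $Y^d$ has greatest sectional curvature $1$, so all its geodesics are closed of length $2\pi$ (see [2]). Thus $S(Y^d)$ is a circle bundle over the flag manifold $Y^d_{\rm geo}=U/L$, where $L$ is the centralizer of $iH$ and is connected. After complex multilinear extension, our invariant forms can be read on $U$. The contact form of $S(Y^d)$ is then $-i\theta$.

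Give $U/L$ the complex structure with holomorphic tangent space $\mathfrak n^+_{\mathbb C}$. By (2), $\omega_R^+$ is the curvature of the canonical homogeneous connection on its holomorphic tangent bundle. The $(1,1)$-form $i\,d\theta$ is positive, since
$$d\theta(z,\bar z)=-\langle[H,z],\bar z\rangle>0\qquad(0\ne z\in\mathfrak n^+_{\mathbb C}),$$
where the bar is conjugation with respect to $\mathfrak u$. Integrating the top Chern form, and using that the circles have length $2\pi$, we obtain
$$\chi(Y^d_{\rm geo})=\frac{c}{(2\pi)^n}\int_{U/L}(i\,d\theta)^n=\frac{c\,\nu}{(2\pi)^{2r}}\operatorname{vol}(Y^d). \tag{18}$$
Formulas (7), (17) and (18) give
$$I=\chi(X)\,\chi(Y^d_{\rm geo})/\chi(Y^d).$$

By the theorem of Hopf and Samelson [11], the Euler characteristic of the quotient of a compact connected Lie group by a closed connected subgroup of maximal rank is the quotient of the orders of their Weyl groups. So $\chi(Y^d_{\rm geo})/\chi(Y^d)=|W(\mathfrak k)|/|W(\mathfrak m)|$. The four cases are as follows.

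| $Y$ | $\mathfrak k$ | $\mathfrak m$ | quotient |
|---|---|---|---|
| real | $\mathfrak{so}(2r)$ | $\mathfrak{so}(2r-1)$ | $2^{r-1}r!\,/\,\bigl(2^{r-1}(r-1)!\bigr)$ |
| complex | $\mathfrak u(r)$ | $\mathfrak u(r-1)$ | $r!\,/\,(r-1)!$ |
| quaternionic, $r=2q$ | $\mathfrak{sp}(q)\oplus\mathfrak{sp}(1)$ | $\mathfrak{sp}(q-1)\oplus\mathfrak{sp}(1)$ | $2^{q+1}q!\,/\,\bigl(2^{q}(q-1)!\bigr)$ |
| octonionic, $r=8$ | $\mathfrak{so}(9)$ | $\mathfrak{so}(7)$ | $384/48$ |

In each case the quotient is $r$. Hence $I=r\chi(X)$, which equals $m_0$ by Theorem 2. ∎
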